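# A short proof of the Pemantle–Wilson smooth point theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Pemantle–Wilson expansion for the coefficients of a multivariate meromorphic function at a strictly minimal simple pole. The difficulty is that the Hessian $A$ of the phase is only assumed invertible, so its real part may be singular or even zero. We remove this difficulty with one linear substitution, $x\mapsto e^{\delta\bar A}x$. The whole expansion then follows from Taylor's formula in one variable. We also prove the degenerate bivariate theorem, the uniformity statements and the finitely minimal case.

## 1. The theorem

Let $d=m+1\ge2$ and let $z\in\mathbb C^d$ have nonzero coordinates. Let $G,H$ be holomorphic near the closed polydisc $D(z)=\{\zeta:|\zeta_j|\le|z_j|\text{ for all }j\}$. Subscripts on $H$ denote partial derivatives. Assume that $z$ is a *strictly minimal simple pole*, meaning that

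$$z\text{ is the only zero of }H\text{ in }D(z),\qquad H_d(z)\ne0 .$$

Write $F=G/H=\sum_r a_r\zeta^r$. We estimate $a_r$ as $n=r_d\to\infty$ with $r\in\operatorname{dir}(z)$, that is, with

$$\frac{r_j}{n}=\alpha_j:=\frac{z_jH_j(z)}{z_dH_d(z)}\qquad(1\le j\le m).$$

Throughout, $a\cdot b=\sum a_jb_j$ is bilinear and fractional powers are principal unless stated otherwise. Put

$$Z(\theta,w)=(z_1e^{i\theta_1},\dots,z_me^{i\theta_m},z_dw).$$

By the implicit function theorem, near $(\theta,w)=(0,1)$ the zeros of $H\circ Z$ form a holomorphic graph $w=\gamma(\theta)$, with $\gamma(0)=1$ and $\nabla\gamma(0)=-i\alpha$. Define

$$f(\theta)=\log\gamma(\theta)+i\alpha\cdot\theta,\qquad 
\psi(\theta)=-\frac{(G/H_d)\bigl(Z(\theta,\gamma(\theta))\bigr)}{z_d\,\gamma(\theta)},\qquad A=f''(0).$$

Strict minimality gives $|\gamma(\theta)|>1$ for small real $\theta\neq0$. So the real gradient of $\log|\gamma|$ at $0$, which is $\operatorname{Im}\alpha$, vanishes. Hence

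$$f(0)=0,\qquad\nabla f(0)=0,\qquad\operatorname{Re}f(\theta)>0\ \text{ for small real }\theta\ne0. \tag{1}$$

Let $l_0$ be the order of vanishing of $G$ on $\{H=0\}$ at $z$. This is also the order of vanishing of $\psi$ at $0$.

Suppose $M$ is an invertible complex symmetric matrix with $\operatorname{Re}M$ positive semidefinite. Its eigenvalues lie in the closed right half-plane, since $\operatorname{Re}(v^*Mv)=v^*(\operatorname{Re}M)v$. Let $\Delta(M)$ be the product of their principal square roots. Then $\Delta$ is continuous on the set of such matrices, and $\Delta(M)^2=\det M$. By (1), $\operatorname{Re}A$ is positive semidefinite.

**Theorem 1** ([PW02, Theorem 3.5]). *If $\det A\ne0$, there are constants $C_l$, zero for odd $l$, such that for every $N$*

$$z^ra_r=\sum_{l_0\le l<N}C_l\,n^{-(m+l)/2}+O\bigl(n^{-(m+N)/2}\bigr),\qquad 
C_0=\frac{(2\pi)^{-m/2}}{\Delta(A)}\cdot\frac{G(z)}{-z_dH_d(z)} .$$

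For $d=2$ no nondegeneracy is needed. By (1), $f(\theta)=c\theta^k+\cdots$ with $k\ge2$, $c\ne0$ and $\operatorname{Re}c\ge0$, and $c$ is purely imaginary if $k$ is odd. Let $\eta$ be the local inverse of

$$y(\theta)=c^{1/k}\,\theta\,\bigl(f(\theta)/(c\theta^k)\bigr)^{1/k},$$

and write $b(y)=\psi(\eta(y))\,\eta'(y)=\sum_{l\ge l_0}b_ly^l$. Put $\omega=-1$ for even $k$, and $\omega=-e^{i\pi\operatorname{sgn}(\operatorname{Im}c)/k}$ for odd $k$.

**Theorem 2** ([PW02, Theorem 3.3]). *If $d=2$, then for every $N$*

$$z^ra_r=\frac1{2\pi k}\sum_{l_0\le l<N}(1-\omega^{l+1})\,\Gamma\Bigl(\frac{l+1}k\Bigr)\,b_l\,n^{-(l+1)/k}+O\bigl(n^{-(N+1)/k}\bigr).$$

*Both expansions are uniform as $z$ ranges over a compact set of strictly minimal simple poles on which $\det A\neq0$ (Theorem 1) or $k$ is constant (Theorem 2).*

The explicit bivariate formula [PW02, Theorem 3.1] and the finitely minimal case [PW02, Corollary 3.7] are deduced in Section 6.

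Requiring nonzero coordinates loses nothing. If $z_j=0$ for some $j<d$, then $f$ does not depend on $\theta_j$, so $A$ is singular, and $f\equiv0$ when $d=2$.

The statements above correct two misprints in the arXiv text of [PW02]:

- The minus sign in $C_0$ is missing there, as $F=1/(1-\zeta_1-\zeta_2)$ shows.
- For odd $k$ and $\operatorname{Im}c>0$, the factor $1-\omega^{l+1}$ appears there conjugated.

## 2. Earlier proofs and what is new

The standard proofs first take a residue, which reduces the problem to the integral

$$I(n)=\int_{x\in\mathbb R^m,\ |x|\le\delta}e^{-nf(x)}\psi(x)\,dx. \tag{2}$$

This step is due to Pemantle and Wilson, and we reprove it in Section 3. The main work is to expand (2). I know of three approaches.

1. **Morse coordinates.** This is the method of [PW02], whose integral theorem (Theorem 5.4) assumes that the eigenvalues of $A$ have positive real parts. The general case is proved in [PW10, §§3–4]; see also the book [PWM24]. The proof establishes the holomorphic Morse lemma and moves the resulting curved chain back to $\mathbb R^m$ by a chain homotopy and Stokes' theorem. A separate lemma then determines the orientation of the projected chain.

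2. **Complex stationary phase.** Raichev and Wilson [RW08] and Melczer [M17] quote [H, Theorem 7.7.5]. In this way [RW08] obtains uniformity and formulas for all coefficients, also for higher-order poles. The quoted theorem contains the difficulty. Its proof uses weighted estimates from repeated integration by parts, a Fourier-transform treatment of quadratic phases, and an interpolation between $f$ and its quadratic part.

3. **Rescaling.** Laplace's substitution $x\mapsto x/\sqrt n$ is much simpler, but it needs $\operatorname{Re}A$ to be positive definite. Neuschel [N13, §2] proves the leading term this way, and notes that this extra hypothesis is what makes his short proof possible. The hypothesis can fail in Theorem 1 (Section 7).

**The contribution of this paper is to make the third approach prove the full theorem.** Lemma 4 shows that an explicit linear substitution makes the real part of the Hessian positive definite, at an exponentially small cost. Its proof consists of two derivative computations and the divergence theorem on a ball.

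The Morse lemma, integration over chains, the orientation lemma and all oscillatory-integral estimates thus disappear, and no asymptotic theorem is quoted. For Theorem 2, two straight segments replace the remainder estimates along a curved contour and the matching of two one-sided expansions in [PW02, §5].

Pushing a contour along the conjugate gradient $\overline{\nabla f}$ is a classical steepest-descent idea. It is used, together with the Morse lemma, in analytic stationary phase; see [S82, §2] and [D23, §3.2]. Here we keep only the linear part $\bar Ax$ of that field. The domain then stays a real ball, the Jacobian is constant in $x$, and no normal form is needed. I have not seen the theorem proved this way.

## 3. Reduction to an integral

**Lemma 3.** *For every small $\delta>0$, the difference $z^ra_r-(2\pi)^{-m}I(n)$ is exponentially small in $n$.*

*Proof.* Let $p_n(\theta)$ be the coefficient of $w^n$ in $F(Z(\theta,w))$. Since $F$ is holomorphic near $D(z_1,\dots,z_m,z_d/2)$, termwise integration gives

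$$z^ra_r=(2\pi)^{-m}\int_{[-\pi,\pi]^m}e^{-in\alpha\cdot\theta}p_n(\theta)\,d\theta .$$

Choose $R>1$ close to $1$, so that $w=1$ is the only zero of $H(Z(0,w))$ in $|w|\le R$. Apply the implicit function theorem near $w=1$ and compactness elsewhere. For small $\delta$ and $|\theta|\le\delta$, the only zero of $H(Z(\theta,w))$ in $|w|\le R$ is then the simple zero $\gamma(\theta)$, and $|\gamma(\theta)|<R$. The residue theorem on $|w|=R$ gives

$$p_n(\theta)=\psi(\theta)\gamma(\theta)^{-n}+O(R^{-n})\qquad(|\theta|\le\delta).$$

On the compact set where $\theta\in[-\pi,\pi]^m$, $|\theta|\ge\delta$ and $|w|\le1$, the function $H\circ Z$ has no zero. This remains true for $|w|\le R_1$, for some $R_1>1$. So $p_n(\theta)=O(R_1^{-n})$ for these $\theta$, by Cauchy's estimate. Finally, $e^{-in\alpha\cdot\theta}\gamma^{-n}=e^{-nf}$. ∎

## 4. Proof of Theorem 1

### The linear substitution

Let $\bar A$ be the entrywise conjugate of $A$, and put $L_s=e^{s\bar A}$.

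**Lemma 4.** *There is $\sigma>0$ such that, for every small $\delta>0$,*

$$\operatorname{Re}f(L_sx)\ \ge\ \operatorname{Re}f(x)+\sigma s|x|^2\qquad(x\in\mathbb R^m,\ |x|\le\delta,\ 0\le s\le\delta). \tag{3}$$

*Moreover, with $L=L_\delta$ and $\mu=\min_{|x|=\delta}\operatorname{Re}f(x)>0$,*

$$I(n)=\det L\int_{|x|\le\delta}e^{-nf(Lx)}\psi(Lx)\,dx+O(e^{-\mu n}). \tag{4}$$

*Proof.* We have $\nabla f(y)=Ay+O(|y|^2)$ and $L_sx=x+O(s|x|)$. For real $x$ we also have $\bar Ax=\overline{Ax}$. Therefore

$$\partial_s f(L_sx)=\nabla f(L_sx)\cdot\bar AL_sx=|Ax|^2+O(\delta|x|^2).$$

Since $A$ is invertible, $|Ax|^2\ge2\sigma|x|^2$ for some $\sigma>0$. For small $\delta$ the real part of the right side is thus at least $\sigma|x|^2$. Integrating in $s$ gives (3).

Now put $h=e^{-nf}\psi$ and $u(s,x)=(\det L_s)\,h(L_sx)$. Since $\det L_s=e^{s\operatorname{tr}\bar A}$ and $L_s$ commutes with $\bar A$,

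$$\partial_su=(\operatorname{tr}\bar A)\,u+\nabla_xu\cdot\bar Ax=\operatorname{div}_x(u\,\bar Ax).$$

The divergence theorem gives

$$\frac{d}{ds}\int_{|x|\le\delta}u\,dx=\int_{|x|=\delta}u\;\bar Ax\cdot\frac x\delta\;dS .$$

By (3), the right side is $O(e^{-\mu n})$ uniformly for $0\le s\le\delta$. Integrating in $s$ gives (4). ∎

### The expansion

Fix $\delta$. Put $\varphi(x)=f(Lx)$, $\kappa=\sigma\delta$ and $t=n^{-1/2}$. After the substitution $x\mapsto tx$, the integral in (4) becomes

$$t^m\int_{|x|\le\delta/t}E(t,x)\,dx,\qquad E(t,x)=\psi(tLx)\,e^{-\Phi(t,x)},$$

where

$$\Phi(t,x)=\frac{\varphi(tx)}{t^2}=\int_0^1(1-v)\;x\cdot\varphi''(vtx)\,x\;dv .$$

The last expression is smooth in $t$, including at $t=0$. On the region $|tx|\le\delta$ it gives $\partial_t^j\Phi=O(|x|^{j+2})$. On the same region $\partial_t^j[\psi(tLx)]=O(|x|^j)$, and $\operatorname{Re}\Phi\ge\kappa|x|^2$ by (3). The product rule therefore gives constants $K_j$ with

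$$|\partial_t^jE(t,x)|\le K_j(1+|x|)^{3j}e^{-\kappa|x|^2}\qquad(|tx|\le\delta). \tag{5}$$

Put $E_l(x)=\partial_t^lE(0,x)/l!$. Taylor's formula in $t$ gives

$$E(t,x)=\sum_{l<N}E_l(x)\,t^l+O\bigl(t^N(1+|x|)^{3N}e^{-\kappa|x|^2}\bigr).$$

Integrate this over $|x|\le\delta/t$. By (5) at $t=0$, extending the integral of each $E_l$ to $\mathbb R^m$ costs an exponentially small error. With Lemmas 3 and 4, this proves the expansion, with

$$C_l=(2\pi)^{-m}\det L\int_{\mathbb R^m}E_l(x)\,dx. \tag{6}$$

For fixed $x$ we have $E(t,x)=O(t^{l_0})$, so $C_l=0$ for $l<l_0$. Also $E(-t,-x)=E(t,x)$, so for odd $l$ the function $E_l$ is odd and $C_l=0$.

### The leading constant

Let $M_s=L_s^{T}AL_s$, the Hessian of $f(L_sx)$ at $0$. By (3), $\operatorname{Re}M_s$ is positive semidefinite for $s=0$ and positive definite for $0<s\le\delta$. The function $\Delta(M_s)/\det L_s$ is continuous, and its square is the nonzero constant $\det A$. So it is constant, equal to $\Delta(A)$.

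For symmetric $M$ with positive definite real part, we have the Gaussian integral

$$\int_{\mathbb R^m}e^{-x\cdot Mx/2}\,dx=\frac{(2\pi)^{m/2}}{\Delta(M)} .$$

Indeed, a real change of variables diagonalises $\operatorname{Re}M$ and $\operatorname{Im}M$ simultaneously, so the squares of the two sides agree by the one-variable formula. The signs agree by continuity along the segment from $M$ to the identity.

Since $E_0(x)=\psi(0)e^{-x\cdot M_\delta x/2}$, formula (6) gives $C_0=(2\pi)^{-m/2}\psi(0)/\Delta(A)$. This proves Theorem 1. ∎

## 5. Proof of Theorem 2

Take a closed disc centred at $0$ near which $b$ is holomorphic. Take $\delta$ so small that the curve $y([-\delta,\delta])$ lies in this disc. Since $f=y^k$, the integral $I(n)$ equals $\int e^{-ny^k}b(y)\,dy$ along that curve.

By Cauchy's theorem we may replace the curve by the two segments joining its endpoints $v_\pm=y(\pm\delta)$ to $0$. Thus

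$$I(n)=J(v_+)-J(v_-),\qquad J(v)=v\int_0^1e^{-nv^kt^k}\,b(vt)\,dt .$$

The numbers $\lambda_\pm=v_\pm^k=f(\pm\delta)$ have positive real part by (1). Insert $b(vt)=\sum_{l<N}b_lv^lt^l+O(t^N)$ and use

$$\int_0^\infty t^le^{-n\lambda t^k}dt=\frac1k\,\Gamma\Bigl(\frac{l+1}k\Bigr)(n\lambda)^{-(l+1)/k}\qquad(\operatorname{Re}\lambda>0).$$

The tails $t>1$ are exponentially small. The same formula with $l=N$, and with $\operatorname{Re}\lambda_\pm$ in place of $\lambda$, bounds the remainder. Hence

$$J(v_\pm)=\frac1k\sum_{l<N}\omega_\pm^{\,l+1}\,\Gamma\Bigl(\frac{l+1}k\Bigr)b_l\,n^{-(l+1)/k}+O\bigl(n^{-(N+1)/k}\bigr),\qquad 
\omega_\pm=\frac{y(\pm\delta)}{f(\pm\delta)^{1/k}} .$$

Each $\omega_\pm$ is a $k$th root of unity depending continuously on $\delta$, so it equals its limit as $\delta\downarrow0$. This gives

$$\omega_+=1,\qquad\omega_-=-\frac{c^{1/k}}{((-1)^kc)^{1/k}}=\omega .$$

Lemma 3 completes the proof. ∎

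## 6. Uniformity and the remaining statements

### Uniformity

By compactness it suffices to consider the points $z$ of the given set near one of its points $z^0$. One implicit-function chart of $\{H=0\}$ serves for all of them. So $\gamma$, $f$ and $\psi$ are holomorphic on a fixed ball in $\theta$, and they and their derivatives depend continuously on $z$.

- In Lemma 3, the choices of $R,\delta,R_1$ require only that $\gamma$ stay near $1$ and that $H\circ Z$ be nonzero on certain compact sets. These conditions persist near $z^0$, with uniform bounds.
- In Section 4, $\sigma$ and $\delta$ depend only on bounds for $\|A^{-1}\|$ and for derivatives of $f$. The error constants depend also on bounds for derivatives of $\psi$ and on a lower bound for $\mu$. For fixed $\delta$, $\mu$ is positive and continuous in $z$.
- In Section 5, constancy of $k$ makes $c$ continuous and nonzero, and $y'(\theta)=c^{1/k}(1+O(\theta))$ uniformly. So $\eta$ and $b$ are defined and uniformly bounded on a fixed disc. For fixed $\delta$, the numbers $\operatorname{Re}\lambda_\pm$ are positive and continuous in $z$.

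Thus all the error bounds are uniform near $z^0$. ∎

### The explicit bivariate formula

**Corollary 5** ([PW02, Theorem 3.1]). *Let $d=2$ and, evaluating at $z$, put*

$$Q=-z_1z_2^2H_1H_2^2-z_1^2z_2H_1^2H_2-z_1^2z_2^2\bigl(H_2^2H_{11}+H_1^2H_{22}-2H_1H_2H_{12}\bigr).$$

*Uniformly on compact sets of strictly minimal simple poles where $GQ\neq0$,*

$$a_r=\frac{G(z)}{\sqrt{2\pi}}\;z^{-r}\sqrt{\frac{-z_2H_2}{nQ}}\;\bigl(1+O(1/n)\bigr).$$

*The square root means $(-z_2H_2)^{-1}\bigl(nQ/(-z_2H_2)^3\bigr)^{-1/2}$.*

*Proof.* Put $P(u,v)=H(z_1e^u,z_2e^v)$, and let $v(u)$ solve $P(u,v(u))=0$ with $v(0)=0$. Then $f(\theta)=v(i\theta)+i\alpha\theta$. Differentiating implicitly twice gives

$$A=-v''(0)=\frac{P_{uu}P_v^2-2P_{uv}P_uP_v+P_{vv}P_u^2}{P_v^3}=\frac{Q}{(-z_2H_2)^3}.$$

Here we used $P_u=z_1H_1$, $P_{uu}=z_1H_1+z_1^2H_{11}$, $P_{uv}=z_1z_2H_{12}$ and their counterparts in $v$. Now apply Theorem 1 with $N=2$. ∎

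### Finitely minimal points

**Corollary 6** ([PW02, Corollary 3.7]). *Suppose the zeros of $H$ in $D(z)$ are finitely many points $z^{(1)},\dots,z^{(q)}$, all with the same coordinate moduli as $z$. Suppose each satisfies the hypotheses of Theorem 1 or 2 other than strict minimality, including $r\in\operatorname{dir}(z^{(j)})$. Then the expansion of $a_r$ is the sum of the $q$ expansions given by those theorems.*

*Proof.* Each $z^{(j)}$ is an isolated zero of $H$ in $D(z)$, so (1) holds there. Only finitely many $\theta\in(\mathbb R/2\pi\mathbb Z)^m$ admit a zero of $H(Z(\theta,\cdot))$ in $|w|\le1$. In the proof of Lemma 3, take a small ball about each such $\theta$ and collect one residue for each zero. Up to an error exponentially smaller than $|z^{-r}|$, this gives

$$a_r=(2\pi)^{-m}\sum_j(z^{(j)})^{-r}I_j(n),$$

where $I_j$ is the integral (2) formed at $z^{(j)}$. Sections 4 and 5 expand each $I_j$. ∎

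## 7. Why rescaling alone is not enough

The following example is not needed for the proofs. It is modelled on examples for convolution powers, as in [RS15].

Put $u=(2-\zeta-\zeta^{-1})/8$, and let $p$ be the polynomial $p(\zeta)=\zeta^2(1+iu-u^2)$. For $\zeta=e^{i\theta}$ we have $u=(1-\cos\theta)/4\in[0,\tfrac12]$ and $|p|^2=1-u^2+u^4$. By the maximum principle, $|p|<1$ on the closed unit disc except at $\zeta=1$, where $p=1$.

So $(1,1)$ is a strictly minimal simple pole of $1/(1-\zeta_2\,p(\zeta_1))$, and

$$f(\theta)=-\log(1+iu-u^2),\qquad A=-\frac i4,\qquad\operatorname{Re}f(\theta)\sim\frac{\theta^4}{128}.$$

Here $\int|e^{-nf}|$ has order $n^{-1/4}$, whereas $I(n)$ has order $n^{-1/2}$. Dominated convergence on the original contour therefore cannot give the theorem.

Now let $p^*$ be $p$ with conjugated coefficients, and take $H=1-\zeta_3\,p(\zeta_1)\,p^*(\zeta_2)$. At $(1,1,1)$ we get $A=\operatorname{diag}(-i/4,\,i/4)$. No scalar multiple of $A$ has positive definite real part, so a common rotation of the variables does not help either. Lemma 4 uses $L_s=\operatorname{diag}(e^{is/4},e^{-is/4})$, which turns the two axes in opposite directions. It makes $\operatorname{Re}M_s$ equal to $\tfrac14\sin(s/2)$ times the identity.
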